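\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[left=2.5cm,right=2.5cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\bR}{\mathbb{R}^3}
\newcommand{\bS}{\mathbb{S}^2}
\newcommand{\md}{\mathrm{d}}
\newcommand{\mP}{\mathrm{m}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gi}{\bar{\bar{\gamma}}_{i}}
\newcommand{\gw}{\bar{\gamma}}
\newcommand{\gm}{\bar{\bar{\gamma}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of integrability propagation]{A short proof of integrability propagation for the Boltzmann system of polyatomic gas mixtures}
\author{Claude}
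\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso and Pavi\'c-\v Coli\'c that polynomially weighted $L^p$ norms, $p\in(1,\infty]$, stay uniformly bounded along the space homogeneous Boltzmann flow of a polyatomic gas mixture. For fixed incoming molecules, the state of an outgoing molecule has a density. Outside a small set of collisions the gain operator therefore maps $L^1\times L^1$ into $L^p$, and the remaining collisions are absorbed by the loss operator. The hypotheses on the kernels are unchanged and the moment assumption is slightly relaxed. The argument rests on conservation laws and $L^1$ moments, and does not use the $H$-theorem.
\end{abstract}

\maketitle

\section{Introduction}

We consider the space homogeneous Boltzmann system for a mixture of $P$ polyatomic gases, in which each molecule carries a velocity and a continuous internal energy \cite{BDLP,DMS}. The Cauchy problem and the $L^1$ moments of this system are treated in \cite{ACG}. On that basis, Alonso and Pavi\'c-\v Coli\'c \cite{AC} proved that weighted $L^p$ norms, $p\in(1,\infty]$, propagate uniformly in time. Our purpose is to give a simpler proof of their theorem.\\

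For a monatomic gas, bounds of this type are found in \cite{Ark,Gus,MV}, and for monatomic mixtures in \cite{CGP}. The difficulty is that Young's inequality bounds the gain term by a quantity of the same order as the loss term, so a small factor has to be found. Mouhot and Villani \cite{MV} split the kernel into a small part and a smooth part, and apply to the latter the Sobolev regularity of the gain operator. Alonso, Gamba and Taskovi\'c \cite{AGT} obtain smallness from the entropy. The proof in \cite{AC} follows the second route. It decomposes the angular kernel, proves one Young inequality for the integrable piece and four for the bounded piece, cuts the solution at a large height, controls the upper part by the entropy, and then tunes three parameters. The later review \cite{ACrev} uses the same scheme. Sobolev estimates for the gain operator of a single polyatomic gas have since been obtained in \cite{ACreg}, and their application to solutions relies on the $L^2$ bound of \cite{AC}.\\

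Our proof starts from a count of dimensions. A polyatomic collision has four parameters, and the state of a molecule has four coordinates. For fixed incoming molecules, the map from the parameters to one outgoing state is essentially a passage to polar coordinates. Wherever the kernel is at most a constant times the Jacobian of this map, the gain term is bounded \emph{by $L^1$ norms alone}. Nothing similar holds for a monatomic gas, where the outgoing velocity lies on a sphere. Two kinds of collisions are left: those whose parameters lie in a small set, and those of small energy. One Young inequality handles both. The solution is not decomposed by height, no estimates for bounded angular kernels are needed, and there is a single parameter to choose. We also use bounded test functions, so that no $L^p$ norm has to be assumed finite at positive times.\\

Several ingredients are borrowed. The splitting of the kernel into a regular and a small part follows the pattern of \cite{MV}. Changes of variables to outgoing states are used to put the linearized polyatomic operator in kernel form, see the survey \cite{BBCG}. Lemma \ref{lem:young} is a variant of the Young inequality of \cite{AC} for integrable kernels, from which we take the separation of forward and backward scattering, the use of $I'$ as a variable and the bound \eqref{rE}. We reprove it with the rotational averaging of Alonso and Carneiro \cite{ACar}. The idea of bounding the collision frequency from below through conservation laws and a moment of order above two appears in \cite[Lemma 2.1]{AGT}. Apart from the weak form of the operator, the only result quoted without proof is the $L^1$ theory of \cite{ACG}, which is also the starting point of \cite{AC}.\\

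Section \ref{sec:prelim} describes the model, and Section \ref{sec:kernel} the kernels and the solutions. The gain operator is estimated in Section \ref{sec:gain}. Section \ref{sec:loss} deals with the collision frequency and with molecules of small internal energy. The theorem is stated and proved in Section \ref{sec:prop}.

\section{Preliminaries: collisions, the Boltzmann system and weighted norms}\label{sec:prelim}

\subsection{Collisions in a polyatomic mixture}
A molecular state is a velocity-internal energy pair $x=(v,I)\in X:=\bR\times[0,\infty)$. Collisions are parametrized by $\omega=(\sigma,r,R)\in\Sigma:=\bS\times[0,1]^2$, with $\md\omega=\md\sigma\,\md r\,\md R$. For a molecule of mass $m_i$ in the state $x$ and a molecule of mass $m_j$ in the state $x_*$, put
\begin{equation*}
u=v-v_*,\qquad \tau=\frac{u}{|u|}\cdot\sigma,\qquad \mu=\frac{m_im_j}{m_i+m_j},\qquad E=E_{ij}=\frac{\mu}{2}|u|^2+I+I_*.
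\end{equation*}
The first molecule leaves the collision in the state $x'=(v',I')$, where
\begin{equation}\label{rules}
v'=\vartheta v+(1-\vartheta)v_*+\kappa\sqrt{RE}\,\sigma,\qquad I'=r(1-R)E,
\end{equation}
with $\vartheta=m_i/(m_i+m_j)$ and $\kappa=(1-\vartheta)\sqrt{2/\mu}$. The second one takes the remaining momentum and energy.

\subsection{The Boltzmann system}
The unknown $\F=[f_i(t,x)]_{i=1,\dots,P}$ solves
\begin{equation}\label{BE}
\partial_tf_i=\sum_{j=1}^PQ^+_{ij}(f_i,f_j)-\nu_if_i,\qquad
\nu_i(t,x)=\sum_{j=1}^P\int_{X\times\Sigma}f_j(t,x_*)\,\cB_{ij}\,d_{ij}\,\md\omega\,\md x_*.
\end{equation}
Here $d_{ij}=r^{\alpha_i}(1-r)^{\alpha_j}(1-R)^{\alpha_i+\alpha_j+1}\sqrt R$ with $\alpha_i>-1$. The kernels $\cB_{ij}(x,x_*,\omega)\ge0$ are microreversible and symmetric under exchange of the two molecules. The gain operator is determined by its weak form \cite{DMS,ACG}: for Borel functions $f,g,\chi\geq0$,
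\begin{equation}\label{weak}
\int_XQ^+_{ij}(f,g)\,\chi\,\md x=\int_{X^2\times\Sigma}f(x)\,g(x_*)\,\chi(x')\,\cB_{ij}\,d_{ij}\,\md\omega\,\md x\,\md x_*.
\end{equation}

\subsection{Weighted norms}
Let $\mP=\sum_im_i$ and $\la x\ra_i^2=1+(\tfrac{m_i}{2}|v|^2+I)/\mP$. For $k\ge0$ and $1\le p<\infty$,
\begin{equation*}
\|\F\|_{L^p_k}^p=\sum_{i=1}^P\big\|f_i\la\cdot\ra_i^k\big\|_{L^p}^p,\qquad
\|\F\|_{L^\infty_k}=\max_{1\le i\le P}\big\|f_i\la\cdot\ra_i^k\big\|_{L^\infty}.
\end{equation*}
If $\F\in L^1_k$, then $\|\F\|_{L^p_k}\to\|\F\|_{L^\infty_k}\in[0,\infty]$ as $p\to\infty$. The equivalent $L^\infty_k$ norm with a sum over the species is discussed in Remark \ref{rem:norm}.

We write $y\lesssim z$ for $y\le Cz$. Until the end of Section \ref{sec:gain}, $C$ depends only on the model, that is, on the $m_i$, the $\alpha_i$ and the kernels. Each $\la x\ra_i$ is comparable to $\la x\ra:=(1+|v|^2+I)^{1/2}$. The definition of $E$ and the conservation of energy in a collision give
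\begin{equation}\label{elem}
E\lesssim\la x\ra^2\la x_*\ra^2,\qquad \la x\ra^2\lesssim E+\la x_*\ra^2,\qquad \la x'\ra_i\le\la x\ra_i\la x_*\ra_j.
\end{equation}

\section{Hypotheses on the collision kernels}\label{sec:kernel}

As in \cite{AC}, we assume
\begin{equation}\label{kernel}
b_{ij}(\tau)\,\tilde b^{lb}_{ij}(r,R)\,(E/\mP)^{\gamma_{ij}/2}\le\cB_{ij}\le b_{ij}(\tau)\,\tilde b^{ub}_{ij}(r,R)\,(E/\mP)^{\gamma_{ij}/2}.
\end{equation}
The rates satisfy $\gamma_{ij}=\gamma_{ji}\in[0,2]$ and $\gi:=\max_j\gamma_{ij}>0$, and we set $\gw=\min_i\gi$ and $\gm=\max_i\gi$. The functions $b_{ij}=b_{ji}$, $\tilde b^{lb}_{ij}d_{ij}$ and $\tilde b^{ub}_{ij}d_{ij}$ are non-negative, with finite and nonzero integrals. (That they are nonzero is implicit in \cite{AC}, whose constants have these integrals in denominators.) We use \eqref{kernel} in the form
\begin{equation}\label{W}
\int_\Sigma\cB_{ij}\,d_{ij}\,\md\omega\gtrsim E^{\gamma_{ij}/2},\qquad
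\cB_{ij}\,d_{ij}\le E^{\gamma_{ij}/2}\,W_{ij}(\tau,r,R),
\end{equation}
where $W_{ij}=\mP^{-\gamma_{ij}/2}\,b_{ij}\,\tilde b^{ub}_{ij}\,d_{ij}$.

For a given pair $(i,j)$, an index $q\in[1,\infty)$ and a function $w(\tau,r,R)\ge0$, define
\begin{equation*}
\lambda=r^{1+\gamma_{ij}/2}(1-R)\le1,\qquad [w]_q=\int_{[-1,1]\times[0,1]^2}w\,\lambda^{-1/q}\,\md\tau\,\md r\,\md R.
\end{equation*}
The condition under which \cite{AC} propagates $L^p$ norms, with $q$ conjugate to $p$, is
\begin{equation}\label{rho}
\rho_{ij}(q):=\int_{[0,1]^2}\lambda^{-1/q}\,\tilde b^{ub}_{ij}\,d_{ij}\,\md r\,\md R<\infty\qquad\text{for all }i,j.
\end{equation}
It is equivalent to $[W_{ij}]_q<\infty$ for all $i,j$.

\subsection{Solutions and their moments}
Let $\Omega$ be the set of $\F\ge0$ such that every $f_i$ has positive integral and $\F\in L^1_{s_0}$ for some $s_0>2+\gm-\gw$.

\begin{proposition}[$L^1$ theory from \cite{ACG}, see Theorems 6.2 and 7.2 there]\label{prop:L1}
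For $\F_0\in\Omega$, the system \eqref{BE} has a unique solution in $\mathcal C([0,\infty),\Omega)\cap\mathcal C^1((0,\infty),L^1_2)$ with $\F(0)=\F_0$. It conserves
\begin{equation*}
n_i=\int_Xf_i\,\md x,\qquad\sum_i\int_Xm_iv\,f_i\,\md x,\qquad\sum_i\int_X\big(\tfrac{m_i}{2}|v|^2+I\big)f_i\,\md x.
\end{equation*}
If $s>2$ and $\F_0\in L^1_s$, then $M:=\sup_{t\ge0}\|\F(t)\|_{L^1_s}<\infty$.
\end{proposition}

\section{Estimates on the gain operator}\label{sec:gain}

In this section the pair $(i,j)$ is fixed, $\gamma=\gamma_{ij}$ and $W=W_{ij}$. All functions are non-negative and Borel. Given conjugate indices $p,q\in(1,\infty)$ and $L>0$, put
\begin{equation}\label{phi}
\phi(z)=\min\{z,L\}^{p-1},\qquad D_\gamma(f)=\int_Xf\,\phi(f)\,\la x\ra^\gamma\,\md x,\qquad |f|_\gamma=\int_Xf\,\la x\ra^\gamma\,\md x.
\end{equation}
The cutoff $L$ serves only to keep the integrals finite. Implicit constants never depend on $p$ or $L$.

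\subsection{An inequality of Young type}

\begin{lemma}\label{lem:radial}
For $\xi\ge0$, a function $\chi$ on $\bR$ and a function $w$ on $[0,1]$,
\begin{equation*}
\int_{\bR\times\bS}\chi(u+\xi\sigma)\,w(\tau)\,\one_{\tau\ge0}\,\md\sigma\,\md u\le2\pi\int_0^1w\,\md\tau\int_{\bR}\chi\,\md u.
\end{equation*}
\end{lemma}

\begin{proof}
Neither side changes when $\chi$ is composed with a rotation. Averaging over rotations, we may assume $\chi=\chi_0(|\cdot|)$. With $y=|u|$ and $z=(y^2+2\xi\tau y+\xi^2)^{1/2}$, the left side equals
\[
8\pi^2\int_0^1w(\tau)\int_0^\infty\chi_0(z)\,y^2\,\md y\,\md\tau .
\]
For fixed $\tau\ge0$ we have $z\ge y$ and $z\,\md z=(y+\xi\tau)\,\md y\ge y\,\md y$. Hence $y^2\,\md y\le z^2\,\md z$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:young}
For functions $f,g,h$ on $X$ and $w=w(\tau,r,R)$, let
\begin{equation*}
T^\pm=\int_{X^2\times\Sigma}f(x)\,g(x_*)\,\phi(h(x'))\,E^{\gamma/2}\,w\,\one_{\pm\tau\ge0}\,\md\omega\,\md x\,\md x_*.
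\end{equation*}
Then
\begin{equation*}
T^+\lesssim[w]_q\,|g|_\gamma\big(D_\gamma(f)+D_\gamma(h)\big),\qquad
T^-\lesssim[w]_q\,|f|_\gamma\big(D_\gamma(g)+D_\gamma(h)\big).
\end{equation*}
\end{lemma}

\begin{proof}
For $y,z\ge0$ and $0<\lambda\le1$,
\begin{equation}\label{pointwise}
y\,\phi(z)\le\lambda^{-1/q}\big(y\,\phi(y)+\lambda\,z\,\phi(z)\big).
\end{equation}
Indeed, the second term suffices if $y\le\lambda^{1/p}z$, and otherwise $\phi(z)\le\phi(\lambda^{-1/p}y)\le\lambda^{-1/q}\phi(y)$. Insert \eqref{pointwise} in $T^+$ with $y=f(x)$ and $z=h(x')$. By \eqref{elem}, the first term contributes $\lesssim[w]_q|g|_\gamma D_\gamma(f)$.

For the second term, write $v'=v_*+\vartheta u+\xi\sigma$ with $\xi=\kappa\sqrt{RE}$. When $\tau\ge0$ we have $\xi\le|v'-v_*|$, so
\begin{equation}\label{rE}
rE\le RE+I'\lesssim\la x'\ra^2\la x_*\ra^2,\qquad\text{and thus}\qquad\lambda E^{\gamma/2}\lesssim r(1-R)\,\la x'\ra^\gamma\la x_*\ra^\gamma.
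\end{equation}
Let $\chi=h\,\phi(h)\la\cdot\ra^\gamma$ and fix $x_*,r,R$. At fixed $v$, replace the variable $I$ by $I'$, for which $\md I'=r(1-R)\,\md I$, and enlarge its range to $[0,\infty)$. Now $E=I'/(r(1-R))$, so $\xi$ no longer depends on $u$. Lemma \ref{lem:radial}, applied in the variable $\vartheta u$ for each $I'$, gives
\begin{equation*}
r(1-R)\int_{X\times\bS}\chi(x')\,w\,\one_{\tau\ge0}\,\md\sigma\,\md x\le\frac{2\pi}{\vartheta^{3}}\,D_\gamma(h)\int_0^1w(\tau,r,R)\,\md\tau.
\end{equation*}
Multiply by $\lambda^{-1/q}g(x_*)\la x_*\ra^\gamma$ and integrate in $x_*,r,R$. In view of \eqref{rE}, the second term contributes $\lesssim[w]_q|g|_\gamma D_\gamma(h)$.

This argument is valid for any $\vartheta\in(0,1)$ and $\kappa>0$ in \eqref{rules}. Exchanging the names of $x$ and $x_*$ preserves $E$, changes the sign of $\tau$ and replaces $\vartheta$ by $1-\vartheta$, with the same $\kappa$. The bound on $T^-$ follows.
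\end{proof}

\subsection{Splitting of the collisions}
For $\delta\in(0,1)$ define
\begin{equation*}
W^\delta=W\,\one_{\{\delta W>\sqrt R\,(1-R)\}}.
\end{equation*}
If $[W]_q<\infty$, then $[W^\delta]_q\to0$ as $\delta\to0$ by dominated convergence. The next estimate is the main step of the proof.

\begin{proposition}\label{prop:gain}
Uniformly in $\delta\in(0,1)$,
\begin{multline}\label{gain}
\int_XQ^+_{ij}(f,g)\,\phi(f)\,\md x\lesssim\delta^{-7/2}\,|f|_\gamma\,|g|_\gamma\,D_\gamma(f)^{1/q}\\
+\Big([W^\delta]_q\,|f+g|_\gamma+[W]_q\,\big|(f+g)\one_{I<\delta}\big|_\gamma\Big)\big(D_\gamma(f)+D_\gamma(g)\big).
\end{multline}
\end{proposition}

\begin{proof}
We use \eqref{weak} and the upper bound in \eqref{W}. Since $E\ge I+I_*$,
\begin{equation*}
W\le W^{\rm reg}+W^\delta+W\,\one_{I<\delta}\,\one_{I_*<\delta},\qquad\text{where }\ W^{\rm reg}=(W-W^\delta)\,\one_{E\ge\delta}.
\end{equation*}
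The last two terms give the second line of \eqref{gain}. To see this, apply Lemma \ref{lem:young} with $h=f$, first to $f$, $g$, $W^\delta$ and then to $f\one_{I<\delta}$, $g\one_{I<\delta}$, $W$.

For the term $W^{\rm reg}$, fix $x$ and $x_*$. By \eqref{rules}, $(\kappa\sqrt{RE},\sigma)$ are polar coordinates for $v'$ around a fixed centre, and $I'$ is linear in $r$. Thus $\omega\mapsto x'$ is injective on $\{0<R<1\}$, and
\begin{equation*}
\md x'=\tfrac12\kappa^3E^{5/2}\sqrt R\,(1-R)\,\md\omega,\qquad\text{so that}\qquad W^{\rm reg}\,\md\omega\le2\kappa^{-3}\delta^{-7/2}\,\md x'.
\end{equation*}
H\"older's inequality and $\phi(z)^q\le z\,\phi(z)$ yield
\begin{equation*}
\int_\Sigma\phi(f(x'))\,W^{\rm reg}\,\md\omega\le\Big(\int_\Sigma W\,\md\omega\Big)^{1/p}\Big(2\kappa^{-3}\delta^{-7/2}\int_X\phi(f)^q\,\md x\Big)^{1/q}\lesssim\delta^{-7/2}D_\gamma(f)^{1/q}.
\end{equation*}
Multiplying by $f(x)g(x_*)E^{\gamma/2}$, integrating and using \eqref{elem}, we obtain the first term of \eqref{gain}.
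\end{proof}

\section{Collision frequency and small internal energies}\label{sec:loss}

From now on $\F$ is the solution of Proposition \ref{prop:L1}, with $\F_0\in L^1_s$ for some $s>2$ and
\begin{equation*}
H_0:=\sum_i\int_Xf_{0,i}\log_+f_{0,i}\,\md x<\infty.
\end{equation*}
Constants may now depend also on $s$, $M$, $H_0$ and the $n_i$, but not on $t$ or $x$. By H\"older's inequality, for $S\subset X$ and $0\le\ell<s$,
\begin{equation}\label{holder}
\int_Sf_i\,\la x\ra^\ell\,\md x\lesssim\Big(\int_Sf_i\,\md x\Big)^{1-\ell/s}.
\end{equation}
The quantity $H_0$ enters only through two bounds on the initial data,
\begin{equation}\label{initial}
\int_Xf_{0,i}\log_+(1/I)\,\md x\lesssim1,\qquad\int_Xf_{0,i}\,I\,\md x\gtrsim1.
\end{equation}
For the first, integrate $yz\le y\log_+y+e^z$ with $y=f_{0,i}$ and $z=\frac12\log_+(1/I)-\la x\ra^2$. The second follows from the first by Jensen's inequality.

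\begin{lemma}[Lower bound]\label{lem:lower}
There is a constant $a\in(0,1)$ such that, for all $i$, $t$ and $x$,
\begin{equation}\label{lower}
\sum_j\int_{\{E_{ij}\ge a\}}f_j(t,x_*)\,\cB_{ij}\,d_{ij}\,\md\omega\,\md x_*\gtrsim1.
\end{equation}
Moreover, $\nu_i(t,x)\gtrsim\la x\ra^{\gi}$.
\end{lemma}

\begin{proof}
The energy of the mixture in the frame moving with velocity $v$,
\begin{equation*}
\Theta(v)=\sum_j\int_Xf_j(t,x_*)\big(\tfrac{m_j}{2}|v-v_*|^2+I_*\big)\,\md x_*,
\end{equation*}
does not depend on $t$, by the conservation laws. Hence $\Theta\gtrsim1$ by \eqref{initial}. Integrating $|v|^2\le2|v-v_*|^2+2|v_*|^2$ against $f_j$ then gives $1+|v|^2\lesssim\Theta(v)+1\lesssim\Theta(v)$. The factor in parentheses is $\lesssim E_{ij}$, and it is also $\lesssim(1+|v|^2)\la x_*\ra^2$. Dividing by $1+|v|^2$ and using \eqref{holder}, we get, uniformly in $a>0$,
\begin{equation*}
1\lesssim\sum_j\int_Xf_j\min\{E_{ij},\la x_*\ra^2\}\,\md x_*\lesssim a+\Big(\sum_j\int_{\{E_{ij}\ge a\}}f_j\,\md x_*\Big)^{1-2/s}.
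\end{equation*}
Fix $a$ small enough to be absorbed by the left side. Then \eqref{lower} follows from the lower bound in \eqref{W}, and in particular $\nu_i\gtrsim1$.

By \eqref{elem}, $\la x\ra^{\gamma_{ij}}\lesssim E_{ij}^{\gamma_{ij}/2}+\la x_*\ra^2$. Integration against $f_j(t,x_*)$ gives $\la x\ra^{\gamma_{ij}}\lesssim\nu_i+1\lesssim\nu_i$ for every $j$.
\end{proof}

The next lemma shows that mass does not accumulate at $I=0$.

\begin{lemma}\label{lem:cold}
Assume \eqref{rho} for some $q\in[1,\infty)$. Then, uniformly in $t\ge0$ and $\delta\in(0,a)$,
\begin{equation*}
\int_{\{I<\delta\}}f_i(t,x)\,\md x\lesssim\frac{1}{\log(a/\delta)}.
\end{equation*}
\end{lemma}

\begin{proof}
The bounded function $\psi(I)=\log_+\big(a/\max\{I,\delta\}\big)$ is non-increasing and vanishes for $I\geq a$. Since $I'=r(1-R)E$ and $E\ge I$,
\begin{equation*}
\psi(I')-\psi(I)\le\log\frac1{r(1-R)}+\psi(E)-\psi(I)\le\log\frac1{r(1-R)}-\psi(I)\,\one_{E\ge a}.
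\end{equation*}
The logarithm is at most $q\lambda^{-1/q}$, so it is integrable against $W_{ij}$. By \eqref{weak}, \eqref{W} and \eqref{lower},
\begin{equation*}
\frac{\md}{\md t}\int_Xf_i\,\psi\,\md x=\sum_j\int f_i(x)f_j(x_*)\big(\psi(I')-\psi(I)\big)\cB_{ij}\,d_{ij}\,\md\omega\,\md x\,\md x_*\le C-c\int_Xf_i\,\psi\,\md x,
\end{equation*}
with $C,c>0$ independent of $\delta$. Together with \eqref{initial}, this gives $\int f_i\,\psi\,\md x\lesssim1$ for all times. Finally, $\psi=\log(a/\delta)$ on $\{I<\delta\}$.
\end{proof}

\section{Propagation of weighted $L^p$ norms}\label{sec:prop}

\begin{theorem}\label{thm}
Let $k\ge0$ and $p\in(1,\infty]$, and assume \eqref{rho} for the conjugate index $q\in[1,\infty)$. Let $\F$ be the solution of \eqref{BE} with initial data
\begin{equation*}
\F_0\in\Omega\cap L^p_k\cap L^1_s\qquad\text{for some }s>\max\{2,k+\gm\}.
\end{equation*}
Then
\begin{equation}\label{main}
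\|\F(t)\|_{L^p_k}\le\max\big\{\|\F_0\|_{L^p_k},\,B\big\}\qquad\text{for all }t\ge0.
\end{equation}
The constant $B$, given in \eqref{B}, depends only on the model, $p$, $k$, $s$, $M$, $H_0$ and the $n_i$.
\end{theorem}

The main theorem of \cite{AC} assumes $\F_0\in\Omega\cap L^p_k\cap L^1_{k+\gm+1}$. Such data are covered by taking $s=k+\gm+1$ if this number exceeds $2$, and otherwise the exponent $s=s_0>2$ from the definition of $\Omega$.

\begin{proof}
Since $\F_0\in L^1\cap L^p$, we have $H_0<\infty$, and Section \ref{sec:loss} applies. Put $h_i=f_i\la\cdot\ra_i^k$. By \eqref{weak} and the last inequality of \eqref{elem},
\begin{equation}\label{hi}
\partial_th_i+\nu_ih_i=\la x\ra_i^k\sum_jQ^+_{ij}(f_i,f_j)\le\sum_jQ^+_{ij}(h_i,h_j).
\end{equation}

\subsection*{Step 1 ($p<\infty$)}
With $\phi$ from \eqref{phi} and $\Phi(z)=\int_0^z\phi$, set
\begin{equation*}
Y(t)=\sum_i\int_X\Phi(h_i)\,\md x,\qquad\cD(t)=\sum_i\int_Xh_i\,\phi(h_i)\,\la x\ra^{\gi}\,\md x.
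\end{equation*}
Since $\phi$ is bounded and non-decreasing and $s>k+\gm$, we have $Y\le\cD<\infty$. The gain and loss terms in \eqref{hi} are bounded in $L^1$ uniformly in time. Hence $h_i(\cdot,x)$ is locally absolutely continuous for a.e.\ $x$. By the chain rule and Fubini's theorem, so is $Y$, with $Y'=\sum_i\int\phi(h_i)\,\partial_th_i\,\md x$ for a.e.\ $t$.

Apply Lemma \ref{lem:lower} to the loss terms in \eqref{hi} and Proposition \ref{prop:gain} to the gain terms. As $\gamma_{ij}=\gamma_{ji}$, both $D_{\gamma_{ij}}(h_i)$ and $D_{\gamma_{ij}}(h_j)$ are at most $\cD$. By \eqref{holder} and Lemma \ref{lem:cold},
\begin{equation*}
|h_i|_{\gm}\lesssim1,\qquad|h_i\one_{I<\delta}|_{\gm}\lesssim\big(\log(a/\delta)\big)^{-\beta},\qquad\beta=1-\frac{k+\gm}{s}>0.
\end{equation*}
Thus there are constants $A,C>0$, independent of $p$, $L$, $t$ and $\delta\in(0,a)$, such that
\begin{equation*}
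Y'\le-3A\,\cD+C\,\eta_q(\delta)\,\cD+C\,\delta^{-7/2}\,\cD^{1/q},
\end{equation*}
where
\begin{equation*}
\eta_q(\delta)=\sum_{i,j}\Big([W_{ij}^\delta]_q+[W_{ij}]_q\big(\log(a/\delta)\big)^{-\beta}\Big).
\end{equation*}
By \eqref{rho}, $\eta_q(\delta)\to0$ as $\delta\to0$. Choose $\delta$, and then $B$, by
\begin{equation}\label{B}
C\,\eta_q(\delta)\le A,\qquad B=C\,\delta^{-7/2}/A.
\end{equation}
Since $B\,\cD^{1/q}\le\cD+B^p/p$, we arrive at
\begin{equation*}
Y'\le-A\,\cD+A\,B^p/p\le-A\,\big(Y-B^p/p\big).
\end{equation*}
Therefore $pY(t)\le\max\{pY(0),B^p\}$. As $L\to\infty$, $p\,\Phi(z)$ increases to $z^p$, and monotone convergence gives \eqref{main}.

\subsection*{Step 2 ($p=\infty$)}
Choose $\delta$ and $B$ by \eqref{B} with $q=1$. Since $\lambda\le1$, we have $\eta_q\le\eta_1$, so this choice is admissible for every $q>1$. Also $\F_0\in L^1_k\cap L^\infty_k$ belongs to every $L^p_k$. By Step 1, \eqref{main} holds for all $p\in(1,\infty)$ with the same $B$, and we let $p\to\infty$.
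\end{proof}

\begin{remark}[On the norm for $p=\infty$]\label{rem:norm}
In \cite{AC} the $L^\infty_k$ norm is introduced as a sum over the species, but the proof there identifies it with $\lim_{p\to\infty}\|\cdot\|_{L^p_k}$, which is the maximum. The estimate which that proof yields is therefore \eqref{main}. For the sum, \eqref{main} gives a bound of the same form with the constant $\tilde B=P\max\{\|\F_0\|_{L^\infty_k},B\}$, which depends on the initial norm.
\end{remark}

\begin{remark}[When all the rates are positive]
Lemma \ref{lem:cold} is needed only because some $\gamma_{ij}$ may vanish. If $\gamma>0$, then $E^{\gamma/2}\le\delta^{\gamma/2}$ on $\{E<\delta\}$. Applying Lemma \ref{lem:young} with rate $0$ to these collisions replaces $|(f+g)\one_{I<\delta}|_\gamma$ in \eqref{gain} by $\delta^{\gamma/2}|f+g|_\gamma$. So if all $\gamma_{ij}>0$, and in particular for a single gas, the dependence of $B$ on $H_0$ can be replaced by dependence on a lower bound for the initial internal energy $\sum_i\int f_{0,i}\,I\,\md x$.
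\end{remark}

\end{document}
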